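# Contingency tables with decomposable margins have Gray codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix the margins of a contingency table. The *switch graph* has the tables with these margins as its vertices, two tables being adjacent when one is obtained from the other by replacing two observations. For a two-way table this is the usual \(\pm1\) move on a \(2\times2\) subtable. We prove that for every decomposable log-linear model, in any number of variables and with arbitrary margins, the switch graph has a Hamilton path. It has a Hamilton cycle unless it is a path, a grid of odd order, or one particular graph on ten vertices. In particular, the \(m\times n\) tables with given positive margins have a cyclic Gray code by \(\pm1\) moves whenever \(m,n\ge2\) and \((m,n)\ne(2,2)\). The proof cuts the graph into fibers that are graphs of two-way tables and splices them along a Hamilton path of the quotient. The property carried by the two-way induction is the existence of an *anchor*, a vertex joined by a Hamilton path to each of its neighbors.

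*Keywords:* contingency table, Markov basis, decomposable model, Hamilton cycle, combinatorial Gray code.

## 1. Introduction

Consider \(k\) variables, each with finitely many values. An **observation** assigns a value to every variable. A **contingency table** is a finite multiset of observations, or equivalently a \(k\)-way array of nonnegative integers. Its **margin** on a set \(C\) of variables is the multiset of restrictions of its observations to \(C\). A family \(\mathcal C\) of sets covering the variables is **decomposable** if its members can be placed on the nodes of a tree, a *junction tree*, so that the members containing any given variable form a subtree.

Let \(b=(b_C)_{C\in\mathcal C}\) be the margins of some table. The **switch graph** \(G(\mathcal C,b)\) has as vertices all tables with these margins. Two of them are adjacent if they differ by a **switch**, the replacement of two observations by two others. For \(\mathcal C=\{\{1\},\{2\}\}\) the vertices are the nonnegative integer matrices with given row sums \(r\) and column sums \(s\), and a switch adds \(\pm\left[\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right]\) to a \(2\times2\) submatrix. We write \(T(r,s)\) for this graph.

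Switch graphs underlie the standard Markov chains for exact conditional tests [5, 7], and they are connected whenever \(\mathcal C\) is decomposable [8]. Diaconis and Holmes [6] proposed computing exact test distributions by running through the reference set along a Gray code, so that each step needs only a small update. For tables this leads to the following question.

> **Problem.** Can the contingency tables with given margins be listed, each exactly once, so that consecutive tables differ by a switch? When can the listing be made cyclic?

Tables with two rows are bounded compositions. Ruskey and Savage [15] gave a Gray code for them, extending Klingsberg's code for compositions [12], and the recent preprint [1] treats Hamilton cycles and prescribed ends in that case. For general two-way tables, Knuth [13, §7.2.1.3, Exercise 63] treats listings that change four entries at each step, without requiring the changes to be \(\pm1\). The corresponding question for \((0,1)\)-matrices is Brualdi's problem [4]. Baggett and Yan [3] solved it in a strong form, and Baggett [2] extended the solution to all degree sequences of simple graphs. See Mütze [14] for the wider subject. We know of no earlier answer to the Problem for general two-way tables or for multiway models.

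We answer both questions for all decomposable models. A **grid** is a Cartesian product of paths. Let \(X_{10}\) be the graph obtained from the \(3\times3\) grid by replacing its center with two adjacent vertices, each joined to the four neighbors of the center.

**Theorem 1.1.** *If \(\mathcal C\) is decomposable, then every switch graph \(G(\mathcal C,b)\) has a Hamilton path. It has a Hamilton cycle if and only if it is not a path, a grid of odd order, or \(X_{10}\).*

The listed graphs have no Hamilton cycle. Grids are bipartite, and in \(X_{10}\) the edges at the four corners already form an \(8\)-cycle.

**Corollary.** *(i) If \(r\) and \(s\) have \(m\ge2\) and \(n\ge2\) positive entries, equal sums, and \((m,n)\ne(2,2)\), then \(T(r,s)\) has a Hamilton cycle.*

*(ii) Let \(\mathcal C\) be the family of maximal cliques of a graph \(H\), and let every variable have at least two values. All switch graphs \(G(\mathcal C,b)\) have Hamilton paths if and only if \(H\) is chordal.*

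*Proof.* Part (i) follows from Lemma 1.2 below, since \(T(r,s)\) has at least three vertices (§2.1). For (ii), the maximal cliques of a chordal graph form a decomposable family. If \(H\) is not chordal, the toric ideal of the model is not generated by quadrics [9]. By the correspondence between generating sets and Markov bases [7], some switch graph is then disconnected. \(\square\)

**Outline.** We sort tables into fibers and build the cycle along a Hamilton path of the quotient. For two-way tables we use the decomposition by one pivot line, as Baggett and Yan [3] do for \((0,1)\)-matrices. Pieces are joined across \(4\)-cycles, a classical device in the study of matroid base graphs [11].

The usual induction hypotheses, Hamilton-connectedness and the existence of a Hamilton cycle through every edge, both fail here, already for \(r=(2,4)\), \(s=(2,2,2)\). We use a weaker one. An **anchor** of a connected graph is a vertex that is joined by a Hamilton path to each of its neighbors. Thus \(K_1\) and \(K_2\) have anchors, and every larger graph with an anchor is Hamiltonian.

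**Lemma 1.2 (Anchor Lemma).** *Every graph \(T(r,s)\) has an anchor, unless the tables are \(2\times2\) and there are at least three of them.*

Section 2 sets up the notation, and Section 3 reduces Theorem 1.1 to one proposition. Section 4 develops the gluing, and Section 5 proves that proposition from the Anchor Lemma. Sections 6 and 7 prove the Anchor Lemma.

## 2. Preliminaries

### 2.1 Two-way tables

Rows and columns with sum zero are always deleted, so the **shape** \(m\times n\) of \(T(r,s)\) counts positive margins. Write \(N\) for their common total. The graph \(T(r,s)\) is connected [5], and it is a single vertex if \(\min(m,n)=1\).

Entry \((i,j)\) takes every value from \(\max(0,r_i+s_j-N)\) to \(\min(r_i,s_j)\). Hence no entry is constant when \(m,n\ge2\).

For shape \(2\times2\), the graph is a path \(v_0v_1\cdots v_\ell\), where \(\ell\) is the least of the four margins. Its interior tables have four positive entries, and each end has a zero entry. We call it **long** if \(\ell\ge2\).

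If \(m\ge3\) and \(n\ge2\), there are at least three tables. Indeed, set aside one unit from each of three rows, and three column units not all from the same column. Fix a table on the remaining margins. The reserved units can be matched so as to give at least three different tables.

### 2.2 Fibrations

A **fibration** of a graph \(G\) over a graph \(Q\) is a partition of \(G\) into nonempty connected induced subgraphs \(F_p\), \(p\in V(Q)\), called **fibers**. Every edge of \(G\) must lie in a fiber or join fibers that are adjacent in \(Q\). In addition, for every ordered pair \(p,q\) of adjacent vertices of \(Q\):

- **(F1)** every vertex of \(F_p\) has a neighbor in \(F_q\);
- **(F2)** if \(xy\) is an edge of \(F_p\) and \(x\) is adjacent to \(x'\in F_q\), then \(y\) has a neighbor \(y'\in F_q\) that is equal or adjacent to \(x'\).

**Lemma 2.1.** *Let \(m\ge3\) and \(r'=(r_2,\dots,r_m)\). Sorting tables by their first row \(p\) is a fibration of \(T(r,s)\) over \(T((r_1,N-r_1),s)\), with \(F_p=T(r',s-p)\). The neighbors of a vertex in any one other fiber form a clique.*

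*Proof.* Identify a member of \(F_p\) with its last \(m-1\) rows, and write \(E_{ij}\) for a matrix unit. A switch avoiding the first row stays in its fiber. Any other switch changes \(p\) to some \(q=p-e_j+e_k\). The neighbors of \(x\in F_p\) in \(F_q\) are exactly
\[
x+E_{ij}-E_{ik}\qquad(x_{ik}>0).\tag{2.1}
\]
There is at least one, because \(s_k-p_k\ge1\), and any two differ by a switch.

For (F2), let \(x'=x+E_{ij}-E_{ik}\). If \(y_{ik}>0\), take \(y'=y+E_{ij}-E_{ik}\). Otherwise
\[
y=x-E_{ik}-E_{hl}+E_{il}+E_{hk}
\]
for some \(h\ne i\) and \(l\ne k\). Take \(y'=y+E_{hj}-E_{hk}\). Then \(y'-x'=-E_{ij}-E_{hl}+E_{il}+E_{hj}\), which is zero or a switch. \(\square\)

### 2.3 Schemes

For the multiway induction we need a class of objects from which one constraint can be removed at a time.

A **scheme** \(\Sigma\) consists of finitely many **cells** and **joints**. The cells are disjoint nonempty finite sets of **tokens**, and the size of a cell is its **weight**. A joint \(J\) has two **sides**, which are disjoint nonempty sets of cells with equal total weight. The tokens in these cells are the **\(J\)-tokens**.

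A **linking** chooses, for each joint \(J\), a perfect matching between the tokens of its two sides. We regard it as a multigraph on the tokens, with edges labeled by joints. We require:

- **(T)** every component of every linking is a tree with at most one edge from each joint.

Deleting a joint gives another scheme \(\Sigma-J\). Condition (T) has two consequences.

- **(T1)** A component of a linking of \(\Sigma-J\) contains at most one \(J\)-token.
- **(T2)** Two cells on opposite sides of a joint lie in no other common joint.

For (T1), adding a \(J\)-matching would otherwise create a cycle or a component with two \(J\)-edges. For (T2), link two tokens of the given cells and apply (T1) to the other joint.

Two linkings are **equivalent** if a permutation of the tokens that preserves each cell carries one to the other. This means that they have the same multiset of components, up to isomorphisms preserving cells and edge labels. A **swap at \(J\)** replaces two \(J\)-edges \(ab,a'b'\), with \(a,a'\) on the same side, by \(ab',a'b\).

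We define two graphs on the equivalence classes. In \(\Gamma(\Sigma)\), distinct classes are adjacent if they have representatives differing by a swap. Every representative of the first class then admits such a swap. In \(\Gamma^+(\Sigma)\), distinct classes are adjacent if one multiset is obtained from the other by replacing at most two components. Thus \(\Gamma(\Sigma)\) is a spanning subgraph of \(\Gamma^+(\Sigma)\).

### 2.4 Reduced schemes

A scheme is **reduced** if every side of every joint has at least two cells.

**Lemma 2.2.** *If \(\mathcal C\) is decomposable, then \(G(\mathcal C,b)\cong\Gamma^+(\Sigma)\) for some reduced scheme \(\Sigma\).*

*Proof.* Fix a junction tree. For each \(C\in\mathcal C\) and each assignment occurring in \(b_C\), take a cell whose weight is the multiplicity of that assignment. For each tree edge \(CC'\) and each assignment on \(C\cap C'\) that occurs, take a joint. Its sides are the cells at \(C\), and the cells at \(C'\), that restrict to this assignment.

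A token at \(C\) lies in exactly one joint for each tree edge at \(C\). Every component of a linking is therefore a copy of the junction tree carrying compatible assignments, and (T) holds. Since the nodes containing a given variable form a subtree, such a component is the same thing as an observation. Hence the classes are the tables with margins \(b\), and \(\Gamma^+\) is the switch graph.

Now suppose that one side of a joint \(J\) is a single cell \(c\). Permuting \(c\) turns any \(J\)-matching into any other, so we may fix one such matching and contract its edges. Each cell \(a\) on the other side becomes a cell \(a^*\) of merged tokens. In every other joint, replace \(a\) by \(a^*\), and replace \(c\) by all the cells \(a^*\). By (T2), no other joint contains both \(a\) and \(c\).

The contraction preserves (T), and two components are isomorphic before it exactly when they are isomorphic after it. We have removed a joint without changing \(\Gamma^+\). Repeat until the scheme is reduced. \(\square\)

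Counting the \(J\)-edges between each pair of cells gives the **\(J\)-table** of a class. It is a vertex of the two-way graph \(T(J)\) whose margins are the cell weights, and the shape of \(J\) means the shape of \(T(J)\). If \(J\) is \(2\times2\), let \(t_J\) be the index of the \(J\)-table along the path \(T(J)\).

## 3. The reduction

Two kinds of reduced scheme are treated directly.

**Split schemes.** Call \(\Sigma\) **split** if all its joints are \(2\times2\) and no cell of weight at least \(2\) lies in two joints. The permutations of the cells then act independently on the matchings of the different joints. So \(\Gamma(\Sigma)\) is the product of the paths \(T(J)\), with coordinates \(t_J\). Every grid has a Hamilton path, and a grid has a Hamilton cycle unless it is a path or has odd order.

In these last two cases no cell lies in two joints. Either there is at most one joint, or every \(T(J)\) is long and all its weights are at least \(2\). Two classes then differ in \(\sum_J2|t_J-t'_J|\) components, so \(\Gamma^+(\Sigma)=\Gamma(\Sigma)\).

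**Exceptional schemes.** Call \(\Sigma\) **exceptional** if it has exactly two joints \(J,J'\), both \(T(J)\) and \(T(J')\) are long, and the joints have one or two common cells, each of weight \(2\). By (T2), the common cells lie on one side of each joint.

Here \((t_J,t_{J'})\in\{0,1,2\}^2\). A class is determined by these coordinates unless they are \((1,1)\). In that case, for each common cell, there are two ways of pairing the \(J\)-partners of its tokens with their \(J'\)-partners. A swap within the cell exchanges the two ways. So the central classes span a \(K_2\) or a \(C_4\), and the other eight classes form an \(8\)-cycle. Every central class is adjacent to the four classes with exactly one coordinate equal to \(1\). In particular, \(\Gamma(\Sigma)\) has even order and a Hamilton path.

Suppose there is one common cell \(c\). Changing both coordinates changes at least three components: one through \(c\), and one through the other cell on the side of \(c\) in each joint. Changing a coordinate by \(2\) changes at least four components. Hence \(\Gamma^+(\Sigma)=X_{10}\).

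Suppose there are two common cells. Then all weights in the joints equal \(2\). In a corner class, choose one token from each common cell, and exchange both their \(J\)-partners and their \(J'\)-partners. This changes two components and gives a central class. In \(\Gamma^+(\Sigma)\) we can therefore insert all the central classes into an edge of the \(8\)-cycle, obtaining a Hamilton cycle.

By Lemma 2.2 and these two cases, Theorem 1.1 follows from the next statement.

**Proposition 3.1.** *If a reduced scheme \(\Sigma\) is neither split nor exceptional, then \(\Gamma(\Sigma)\) has a Hamilton cycle.*

> **Proof architecture.** We induct on the number of joints. Forgetting a joint \(J\) gives a fibration over \(\Gamma(\Sigma-J)\) whose fibers are two-way graphs. By the Anchor Lemma, each fiber has an anchor or is long. A fiber with an anchor can be spliced in by itself, and a long fiber can be spliced in together with either adjacent fiber. The Anchor Lemma has its own induction, which uses only §§2.1–2.2 and Sections 4, 6 and 7.

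## 4. Gluing the fibers

### 4.1 Finding a splice

The following lemma explains why one anchor in each fiber is enough: the vertex at which we enter the next fiber may be prescribed.

**Lemma 4.1.** *Let \(F,F'\) be adjacent fibers, each with at least two vertices, and let \(z\in F'\). Every Hamilton path of \(F\) has an edge \(xy\) such that \(x\) is adjacent to \(z\), and \(y\) is adjacent to a neighbor \(z^*\) of \(z\) in \(F'\).*

*Proof.* By (F1), \(z\) has a neighbor in \(F\). If it also has a non-neighbor there, the path has an edge \(xy\) with \(x\) adjacent to \(z\) and \(y\) not adjacent to \(z\). Then (F2) supplies \(z^*\).

Otherwise choose any neighbor \(z^*\) of \(z\) in \(F'\), a neighbor \(y\in F\) of \(z^*\), and a vertex \(x\) next to \(y\) on the path. \(\square\)

### 4.2 Bands

Let \(P=v_0\cdots v_\ell\) be a long \(2\times2\) graph. Choose \(d\in\{0,1,2\}\) of its rows. Split each chosen row into a *unit row*, of sum \(1\), and a row holding the remainder. The two-way graph \(F\) with these margins is a **band** over \(P\). We also allow the same construction on columns.

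Merging the split rows sends each vertex of \(F\) to some \(v_h\), and we call \(h\) its **level**. A Hamilton path of \(F\) is **transversal** if it begins at level \(0\) and ends at level \(\ell\).

**Lemma 4.2.** *Every level-\(0\) vertex of a band begins a transversal path. Moreover, the band has a vertex each of whose edges lies on a transversal path.*

*Proof.* The step from \(v_h\) to \(v_{h+1}\) moves one unit in each row from a source column to a target column. A vertex of \(F\) is determined by its level \(h\) and a vector \(\varepsilon\in\{0,1\}^d\), where \(\varepsilon_i=1\) means that the \(i\)th unit row has its entry in the target column.

An interior level is a \(d\)-cube, since all entries of \(v_h\) are positive. An end level is a single vertex or an edge, since an end table has a zero entry. The vertices \((0,\mathbf0)\) and \((\ell,\mathbf1)\) exist. If \((h,\varepsilon)\) and \((h+1,\varepsilon')\) both exist and \(\varepsilon\le\varepsilon'\), then they differ by opposite unit moves in exactly two rows, so they are adjacent.

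Start anywhere in level \(0\) and cover that level. Enter each interior level in turn, keeping \(\varepsilon\), and cover it by a Hamilton path of the cube. Finally step to \((\ell,\mathbf1)\) and cover level \(\ell\). This is a transversal path.

For the second assertion take \(z=(0,\mathbf0)\), whose neighbors lie in levels \(0\) and \(1\). Cover level \(0\) so as to finish at \(z\), step to any prescribed vertex of level \(1\), and continue as before. \(\square\)

Two adjacent fibers \(P,F\) form a **banded pair** if \(P\) is long, \(F\) is a band over \(P\), and every level-\(h\) vertex of \(F\) is adjacent to \(v_h\). In that case \(P\) and any transversal path combine into a Hamilton cycle of \(P\cup F\).

### 4.3 Extending a path

Fix a Hamilton path of \(Q\), and write \(F_1,\dots,F_L\) for the fibers in that order. A **block** is either one fiber with an anchor, or two consecutive fibers forming a banded pair, in either order. Every block has the following property.

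- **(B)** Its first fiber has a vertex \(z\) such that, for every neighbor \(z^*\) of \(z\) in that fiber, some \(z\)–\(z^*\) path spans the block and contains a Hamilton path of its last fiber.

For a single fiber, take its anchor. For a banded pair ordered \(P,F\), take \(z=v_0\). For the order \(F,P\), take the vertex from the second assertion of Lemma 4.2. In both orders, some cycle formed by \(P\) and a transversal path contains \(zz^*\), and we delete that edge.

**Proposition 4.3.** *Let \(W\) be a path that spans \(F_1\cup\dots\cup F_k\) and contains a Hamilton path of \(F_k\). Suppose that \(F_{k+1},\dots,F_L\) can be partitioned into blocks, and that \(|F_i|\ge2\) for \(k\le i<L\). Then \(G\) has a Hamilton path with the same ends as \(W\).*

*Proof.* Assume \(k<L\). If \(F_{k+1}\) is a single vertex, it is the last fiber. By (F1) it is adjacent to all of \(F_k\), so we insert it into an edge of \(W\) within \(F_k\).

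Otherwise take \(z\in F_{k+1}\) as in (B) for the next block. Lemma 4.1 gives an edge \(xy\) of \(W\) and a vertex \(z^*\). Replace \(xy\) by the edge \(xz\), the \(z\)–\(z^*\) path from (B), and the edge \(z^*y\). The new path has the same ends and contains a Hamilton path of the last fiber added. Repeat. \(\square\)

**Corollary 4.4.** *Suppose that \(G\) has at least three vertices, every fiber has at least two, and \(F_1,\dots,F_L\) can be partitioned into blocks. Then \(G\) has a Hamilton cycle.*

*Proof.* Apply Proposition 4.3 to a path given by (B) for the first block. Its ends are adjacent. \(\square\)

## 5. Deleting a joint

In this section \(\Sigma\) is reduced, \(J\) is one of its joints, and \(Q=\Gamma(\Sigma-J)\). Write a linking as \((\lambda,\mu)\), where \(\lambda\) is a linking of \(\Sigma-J\) and \(\mu\) is the \(J\)-matching. Let \(G\) be the spanning subgraph of \(\Gamma(\Sigma)\) given by the swaps at \(J\), together with those other swaps that change the class of \(\lambda\).

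### The fibers (Lemmas 5.1–5.2)

The **type** of a \(J\)-token is the isomorphism class of its component in \(\lambda\). By (T1), tokens of the same type lie in the same cell.

**Lemma 5.1.** *Forgetting \(\mu\) is a fibration of \(G\) over \(Q\). The fiber over the class of \(\lambda\) is the two-way graph whose rows and columns are the types on the two sides of \(J\), and whose margins are the numbers of tokens of these types.*

*Proof.* The classes in this fiber are the matchings \(\mu\), taken up to automorphisms of \(\lambda\). Automorphisms preserve types. Conversely, by (T1), every type-preserving permutation of the \(J\)-tokens is induced by permuting isomorphic components. A class is therefore determined by the numbers of \(J\)-edges between types, and swaps at \(J\) induce exactly the switches of this table.

Let \(\lambda'\) be obtained from \(\lambda\) by a swap that changes its class. Then \((\lambda,\mu)\) is adjacent to \((\lambda',\mu)\) for every \(\mu\), which gives (F1). If \(\mu^*\) is obtained from \(\mu\) by a swap, then \((\lambda,\mu^*)\) is adjacent to \((\lambda',\mu^*)\). The class of the latter is equal or adjacent to that of \((\lambda',\mu)\), which gives (F2). \(\square\)

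Since types subdivide cells, every fiber has at least as many rows and columns as \(T(J)\). In particular, it has at least two vertices. A fiber is long exactly when \(T(J)\) is long and each of its four cells is a single type. All other fibers have anchors, by Lemma 1.2.

**Lemma 5.2.** *A long fiber forms a banded pair with every adjacent fiber.*

*Proof.* Let the long fiber lie over \(\lambda\). Let the adjacent fiber lie over \(\lambda'\), obtained by a swap at a joint \(K\ne J\). By (T), the swapped edges lie in different components \(A,B\) of \(\lambda\). These components are not isomorphic, since otherwise \(\lambda'\) would be equivalent to \(\lambda\).

Each of \(A,B\) contains at most one \(J\)-token. Suppose both contain one. These tokens lie on the same side of \(J\), as otherwise we could link them and obtain a component with two \(K\)-edges. They lie in different cells, because each cell is a single type.

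All other \(J\)-tokens keep their components. So the types for \(\lambda'\) arise from the four cells by splitting off at most one token from each cell on one side. The adjacent fiber is therefore a band. Both the level of \((\lambda',\mu)\) and the index of \((\lambda,\mu)\) equal \(t_J\), and these two vertices are adjacent. \(\square\)

### Proof of Proposition 3.1

We use induction on the number of joints; a scheme without joints is split. For any \(J\), the scheme \(\Sigma-J\) is reduced. Hence \(Q\) has a Hamilton path, by induction or by the two cases in Section 3.

**Case 1: some joint is not \(2\times2\).** Choose it as \(J\). Every fiber has an anchor and at least three vertices, so Corollary 4.4 applies.

**Case 2: all joints are \(2\times2\).** Since \(\Sigma\) is not split, some two joints \(J,J'\) share a cell \(c\) of weight at least \(2\). If two tokens of \(c\) have their \(J'\)-partners in different cells, then they have different types. The corresponding fiber has at least three vertices and is not long. Such a linking exists.

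Call a Hamilton path \(p_1\cdots p_L\) of \(Q\) **suitable** if \(L\) is even, or if \(F_{p_i}\) is not long for some odd \(i\). Given a suitable path, set that fiber aside if \(L\) is odd, and divide the remaining fibers into consecutive pairs. A pair containing a long fiber is a block, by Lemma 5.2. Every other fiber is a block by itself. Corollary 4.4 then gives a Hamilton cycle, so it remains to find a suitable path.

If \(|V(Q)|\) is even, any Hamilton path is suitable. This covers the case in which \(\Sigma-J\) is exceptional. If \(Q\) has a Hamilton cycle, start the path at a fiber that is not long.

By induction, the remaining possibility is that \(\Sigma-J\) is split and \(Q\) is a grid of odd order. The vertices with even coordinate sum form its larger color class, so they occupy the odd positions of every Hamilton path. Whenever \(t_{J'}\) is an interior index, the \(J'\)-table is positive, so the fiber is not long. There is a vertex with even coordinate sum and interior \(t_{J'}\), except when \(J'\) is the only joint of \(\Sigma-J\) and \(T(J')\) has three vertices.

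In that last situation the path \(Q\) is suitable unless both end fibers are long. Suppose they are. Then \(T(J)\) is long. Moreover, the line of the \(J'\)-table belonging to any common cell has a zero entry at both ends of \(Q\). This line changes by \(\pm(2,-2)\) between the ends, so it equals \((0,2)\) at one end and \((2,0)\) at the other. Thus each common cell has weight \(2\), and by (T2) there are at most two of them. So \(\Sigma\) is exceptional, contrary to hypothesis. \(\square\)

### A worked example

Take four binary variables and \(\mathcal C=\{\{1,2\},\{2,3\},\{3,4\}\}\). Let each margin contain \(00\), \(01\) and \(10\) twice, and \(11\) not at all. The tables are the multisets of six binary words of length four, none with two consecutive ones, that have two ones in each position.

The reduced scheme has two joints. They share the cell for the two words of the form \(*00*\). These two words determine the table, and they can be any of the ten two-element multisets drawn from \(\{0000,0001,1000,1001\}\).

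Deleting either joint gives three fibers: a long path, a band on four vertices, and another long path. Both long paths need the same partner, and the switch graph is \(X_{10}\). So the sporadic exception does occur. Paths arise from \(2\times2\) tables. Every grid arises for \(\mathcal C=\{\{1,3\},\{2,3\}\}\), with one \(2\times2\) table for each value of the third variable.

## 6. Base classes

We now begin the proof of the Anchor Lemma. This section treats the two situations in which its induction meets long fibers. The fibration throughout is that of Lemma 2.1.

**Proposition 6.1.** *Every graph of shape \(3\times2\) has an anchor.*

*Proof.* Write the first column as \((a,b,s_1-a-b)\). The fibers \(F_1,\dots,F_L\), in order of increasing \(a\), are the paths
\[
\max(0,s_1-a-r_3)\le b\le\min(r_2,s_1-a).
\]
Here \(L\ge2\), and every interior fiber has at least two vertices.

Give each vertex the position \(b+a/2\). Vertices in consecutive fibers are adjacent exactly when their positions differ by \(1/2\). When \(a\) increases by one, each bound on \(b\) falls by \(0\) or \(1\). So the left ends of consecutive fibers are adjacent, and so are their right ends.

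**Claim.** *For \(i<L\), the union \(F_i\cup\dots\cup F_L\) has a Hamilton cycle containing every edge of \(F_i\) and the edge between the left ends of \(F_i\) and \(F_{i+1}\).*

With two fibers, go along one and return along the other.

With three fibers, list \(F_{i+1}\cup F_{i+2}\) by position as \(y_1,\dots,y_t\). The list alternates between the two fibers, so terms whose indices differ by at most two are adjacent. The ends of \(F_{i+1}\) are \(y_\alpha,y_\beta\), where \(\alpha\le2\), \(\beta\ge t-1\) and \(\beta-\alpha\ge2\). Exchange the first two terms if \(\alpha=2\), and the last two if \(\beta=t-1\). The result is a path from \(y_\alpha\) to \(y_\beta\), which we close through \(F_i\).

With four or more fibers, take the cycle on \(F_i\cup F_{i+1}\) and, inductively, the cycle on the remaining fibers. They contain all edges of \(F_{i+1}\) and of \(F_{i+2}\), respectively. Merge them across the \(4\)-cycle supplied by Lemma 4.1. This proves the Claim.

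The graph is therefore Hamiltonian, and any vertex of degree \(2\) is an anchor. Suppose there is none. Then both ends of \(F_1\) have degree \(3\), so
\[
F_1=v_1\cdots v_k,\qquad F_2=u_1\cdots u_{k+1},\qquad k\ge2,
\]
with \(v_j\) adjacent to \(u_j\) and \(u_{j+1}\). Likewise \(|F_{L-1}|=|F_L|+1\), and hence \(L\ge3\). The fiber \(F_3\) contains consecutive vertices \(w_1,\dots,w_k\), with \(w_j\) adjacent to \(u_j\) and \(u_{j+1}\).

We show that \(v_1\) is an anchor. The cycle of the Claim contains \(v_1v_2\) and \(v_1u_1\), so only \(v_1u_2\) remains. If \(L\ge4\), take the cycle of the Claim on \(F_3\cup\dots\cup F_L\) and replace its edge \(w_1w_2\) by
\[
w_1,\ u_1,\ u_2,\ v_1,\dots,v_k,\ u_{k+1},\dots,u_3,\ w_2.
\]
If \(L=3\), then \(F_3=w_1\cdots w_k\), and we use the cycle
\[
v_1,\ u_2,\ u_1,\ w_1,\ w_2,u_3,\ w_3,u_4,\ \dots,\ w_k,u_{k+1},\ v_k,\dots,v_1.\qquad\square
\]

**Proposition 6.2.** *Let \(T(r,s)\) have shape \(3\times3\), with \(r_1\) the least of its six margins. If some fiber is long, then \(T(r,s)\) has an anchor.*

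*Proof.* Let \(F_p=v_0\cdots v_\ell\) be any long fiber. Some column sum of \(s-p\) vanishes, say the first. Minimality of \(r_1\) gives \(p=(r_1,0,0)\) and \(s_1=r_1\). Also \(s_2,s_3\ge2\).

The vertex \(p\) has exactly two neighbors in the quotient \(Q\). Their fibers have column sums \((1,s_2-1,s_3)\) and \((1,s_2,s_3-1)\). By (2.1), each forms a banded pair with \(F_p\), and the neighbors of \(v_0\) in it are its level-\(0\) vertices. In particular, no two long fibers are adjacent.

A fiber that is not long is \(K_2\) or has shape \(2\times3\), so it has an anchor. The quotient also has shape \(2\times3\). By Proposition 6.1 it has a Hamilton cycle, which must use both edges at \(p\).

Let \(e\) be an edge at \(v_0\), and choose a neighbor \(q\) of \(p\) such that \(e\) lies in \(F_p\cup F_q\). By Lemma 4.2, some cycle consisting of \(F_p\) and a transversal path of \(F_q\) contains \(e\). Delete \(e\) to obtain a path \(W\).

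Follow the Hamilton cycle of \(Q\), starting with \(p,q\). The last fiber is adjacent to \(F_p\), so it is not long. We can therefore pair every later long fiber with its successor. Proposition 4.3 extends \(W\) to a Hamilton path between the ends of \(e\). Hence \(v_0\) is an anchor. \(\square\)

## 7. Proof of the Anchor Lemma

We use induction on \(m+n\). The cases \(\min(m,n)=1\) and \(m=n=2\) are immediate. Proposition 6.1 covers the shapes \(3\times2\) and \(2\times3\).

### 7.1 Choosing the pivot

After transposing and permuting if necessary, we are in one of two cases. In each we apply Lemma 2.1, with quotient \(Q\).

**(a) \(n=2\) and \(m\ge4\).** Here \(Q\) is a path with at least two vertices. Its interior fibers have shape \((m-1)\times2\). Each end fiber has that shape or is a single vertex. All fibers have anchors by induction. Let \(p\) be an end of \(Q\).

**(b) \(m,n\ge3\), and \(r_1\) is the least of all the margins.** For \(q\in V(Q)\), the column sum \(s_j-q_j\) can vanish only if \(q=r_1e_j\). So every fiber has shape \((m-1)\times n\) or \((m-1)\times(n-1)\), and distinct fibers cannot lose the same column.

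A long fiber is possible only if \(m=n=3\), and then Proposition 6.2 applies. We may thus assume that all fibers have anchors and at least two vertices. The quotient has shape \(2\times n\), so by induction it has an anchor \(p\).

In both cases, every edge \(pq\) begins a Hamilton path of \(Q\) whose interior fibers have at least two vertices. Let \(z\) be an anchor of \(F_p\). We prove that it is an anchor of \(T(r,s)\).

A neighbor of \(z\) inside \(F_p\) is joined to it by a Hamilton path of \(F_p\), which Proposition 4.3 extends. Now let \(z'\in F_q\) be a neighbor in another fiber. By the same proposition, it suffices to find a \(z\)–\(z'\) path that first covers \(F_p\) and then covers \(F_q\).

If either fiber is a single vertex, the two are completely joined, by (F1). The required path then exists, because a graph with an anchor has a Hamilton path from every vertex. From now on both fibers have at least two vertices.

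### 7.2 The neighbors of the anchor

Let \(Z\) be the set of neighbors of \(z\) in \(F_q\). It is a clique containing \(z'\).

**Lemma 7.1.** \(Z\ne V(F_q)\).

*Proof.* Suppose otherwise, and write \(q=p-e_j+e_k\). By (2.1), all tables of \(F_q\) agree outside columns \(j,k\). No entry in a nonzero column of \(F_q\) is constant (§2.1), so \(j,k\) are its only nonzero columns. The same then holds for \(F_p\). This is impossible in case (b).

In case (a), let \(\kappa\ge1\) be the sum of column \(k\) in \(F_q\). Column \(j\) has positive sum in \(F_p\), so it has sum at least \(2\) in \(F_q\). By (2.1), \(z_{ik}\) is at least the largest value of entry \((i,k)\) in \(F_q\). Therefore
\[
\kappa+1=\sum_{i\ge2}z_{ik}\ \ge\ \sum_{i\ge2}\min(r_i,\kappa).
\]
The last sum has at least three positive terms. If one of them equals \(\kappa\), the sum is at least \(\kappa+2\). Otherwise it equals \(\sum_{i\ge2}r_i\), which is again at least \(\kappa+2\). Either way we have a contradiction. \(\square\)

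### 7.3 Joining the first two fibers

We first find a Hamilton path of \(F_q\) from \(z'\) to a vertex \(y'\notin Z\) that has a neighbor in \(Z\). This is immediate if \(F_q=K_2\).

Otherwise take a Hamilton cycle \(c_0c_1\cdots c_{t-1}\) of \(F_q\) with \(c_0=z'\). If \(c_1\) or \(c_{t-1}\) lies outside \(Z\), delete its edge to \(c_0\). If both lie in \(Z\), let \(c_h\) be the first vertex outside \(Z\), which exists by Lemma 7.1. Since \(Z\) is a clique,
\[
c_0,\ c_{h-1},c_{h-2},\dots,c_1,\ c_{t-1},c_{t-2},\dots,c_h
\]
is a path of the required kind.

Apply (F2) to an edge from \(Z\) to \(y'\). It gives a neighbor \(y\in F_p\) of \(y'\) that is equal or adjacent to \(z\). Since \(y'\notin Z\), we have \(y\ne z\). As \(z\) is an anchor, \(F_p\) has a Hamilton path from \(z\) to \(y\). Follow it, cross to \(y'\), and traverse \(F_q\) back to \(z'\).

This proves the Anchor Lemma, and with it Proposition 3.1 and Theorem 1.1. \(\blacksquare\)

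## 8. Concluding remarks

The proof establishes Theorem 1.1 for \(\Gamma^+(\Sigma)\) for every scheme, not only for those coming from junction trees. For example, take a positive integer flow in an acyclic digraph, conserved at all vertices other than the sources and sinks. Use the arcs as cells, weighted by the flow, and the internal vertices as joints. The classes are the decompositions of the flow into unit source-to-sink paths. These can therefore be listed by changing two paths at a time.

Connectivity under switches does not by itself imply a Gray code once structural zeros are allowed. Take \(3\times3\) tables with all margins \(2\) and with entries \((1,3)\) and \((3,1)\) forced to vanish. Their switch graph is the subgraph of the square lattice on \(\{(a,b):a,b\ge0,\ a+b\le2\}\). It is connected, but its color classes have sizes \(4\) and \(2\), so it has no Hamilton path.

Two further questions are not addressed here. One is to determine which pairs of tables are joined by Hamilton paths. The other is to generate the cycles with small delay and little memory.
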